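\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{backgroundtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Singular extremal solutions on convex domains]{Singular Extremal Solutions of the Gelfand Problem\\ on Convex Domains of Large Effective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

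\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded convex domain with inradius $r$, and let $T$ be the maximum of its torsion function. We prove that the extremal solution of the Gelfand problem $-\Delta u=\lambda e^u$ in $\Omega$ is unbounded whenever $r^2/T$ exceeds an absolute constant, independent of $\Omega$ and of $N$. No symmetry, smoothness or closeness to a ball is assumed. As a consequence, in all sufficiently large dimensions the extremal solution is unbounded on every convex body in John position, including the cube and the regular simplex. The first question in Br\'ezis' Open Problem~6.1 has a negative answer on thin domains. Our result shows that in large dimensions the answer becomes affirmative for every convex domain after a linear change of the domain.
\end{abstract}
\maketitle

\section{Introduction and main result}

This paper concerns the Gelfand problem
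\begin{equation}\label{eq:gelfand}
 -\Delta u=\lambda e^u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^N$. We recall the basic facts about its minimal solutions.

\begin{backgroundtheorem}[see \cite{CR,BV,Dupaigne}]
Let $\Omega$ be smooth. There is $\lambda^*\in(0,\infty)$ such that \eqref{eq:gelfand} has a minimal classical solution $u_\lambda$ for $0<\lambda<\lambda^*$, and no solution for $\lambda>\lambda^*$. The map $\lambda\mapsto u_\lambda\in C^2(\overline\Omega)$ is increasing and continuous, and tends to zero as $\lambda\downarrow0$.
\end{backgroundtheorem}

The limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is the \emph{extremal solution}. It is called \emph{singular} if it is unbounded. On a convex domain that is not smooth, $\lambda^*$, $u_\lambda$ and $u^*$ are defined in the same way, using solutions in $H^1_0\cap L^\infty$.

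For $N\le9$ the extremal solution is bounded \cite{CR}; see \cite{CFRS} for general convex nonlinearities. For $N\ge10$ and the unit ball, $u^*=-2\log|x|$ by the work of Joseph and Lundgren \cite{JL}. Br\'ezis and V\'azquez \cite{BV} asked how far this example extends, and Br\'ezis later stated the question in two parts.

\medskip\noindent
\textbf{Open Problem 6.1 (Br\'ezis \cite{Brezis}).}
\emph{On a smooth bounded convex domain in dimension $N\ge10$, must the extremal solution of \eqref{eq:gelfand} be singular? Where it is not, does some other convex superlinear nonlinearity have a singular extremal solution?}
\medskip

The second part is settled. Yu and Zhou \cite{YZ} answered it affirmatively on thin ellipsoids in large dimensions. Peng, Tao and Zou \cite{PTZ} then did so on every smooth bounded convex domain with $N\ge10$. In both papers the nonlinearity is adapted to the domain. For the exponential itself, the known results concern two opposite limiting regimes.

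\begin{backgroundtheorem}[Dancer \cite{Dancer}; D\'avila--Dupaigne \cite{DD}]
Fix $N$. If at most nine semi-axes of an ellipsoid equal $\varepsilon$ and the others equal $1$, then $u^*$ is bounded for small $\varepsilon$, provided at least one semi-axis equals $\varepsilon$. If $N\ge11$, then $u^*$ is singular on sufficiently small smooth deformations of the ball.
\end{backgroundtheorem}

Thus the first part has a negative answer as stated. However, Dancer's ellipsoids are linear images of the ball. This leaves open whether the Joseph--Lundgren singularity is special to nearly round domains, or occurs on all convex domains that are not too thin. We show that in large dimensions the second alternative holds.

\begin{definition}[Effective dimension]
Let $r(\Omega)$ be the inradius of $\Omega$. Let $T(\Omega)$ be the maximum of the torsion function, that is, of the solution of $-\Delta h=1$ with zero boundary values. The \emph{effective dimension} of $\Omega$ is
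\[
 d(\Omega)=\frac{r(\Omega)^2}{2T(\Omega)}.
\]
\end{definition}

This number is invariant under similarities and is at most $N$. For an ellipsoid with semi-axes $a_1\le\dots\le a_N$ it equals $\sum_i(a_1/a_i)^2$. So it is $N$ for the ball, and it is close to the number of thin directions in Dancer's examples.

\begin{theorem}\label{thm:main}
There are absolute constants $d_0$ and $K$ with the following property. Let $N\ge2$, and let $\Omega\subset\R^N$ be a bounded convex domain with $d(\Omega)\ge d_0$. Then the extremal solution of \eqref{eq:gelfand} satisfies
\begin{equation}\label{eq:main}
 u^*\in H^1_0(\Omega)\setminus L^\infty(\Omega).
\end{equation}
Moreover, for all $0<\lambda<\lambda^*$ and $\zeta\in H^1_0(\Omega)$,
\begin{equation}\label{eq:margin}
 |\nabla u_\lambda|^2\le\lambda\Bigl(\frac{e^{u_\lambda}}{100}+K\Bigr),
 \qquad
 2\lambda\int_\Omega e^{u_\lambda}\zeta^2\le\int_\Omega|\nabla\zeta|^2 .
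\end{equation}
\end{theorem}

A bounded convex domain is in \emph{John position} if the inscribed ellipsoid of largest volume is a ball. Every bounded convex domain has a linear image in this position.

\begin{corollary}[The first question, up to linear maps]\label{cor:john}
There is $N_0$ such that, for $N\ge N_0$, the extremal solution of \eqref{eq:gelfand} is singular on every bounded convex domain of $\R^N$ in John position. In particular, every bounded convex domain of $\R^N$ has a linear image on which $u^*$ is singular.
\end{corollary}

\begin{corollary}[Examples]\label{cor:examples}
The extremal solution of \eqref{eq:gelfand} is singular on the following domains:
\begin{enumerate}
\item[(a)] the cube, the regular simplex and all unit balls of $\ell^p$, $1\le p\le\infty$, if $N\ge N_0$;
\item[(b)] every convex domain that contains a ball of radius $r$ and lies in a ball of radius $r\sqrt{N/d_0}$;
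\item[(c)] more generally, every bounded convex domain that contains a ball of radius $r$ and lies in a cylinder $B^k_R\times\R^{N-k}$ with $k\ge d_0R^2/r^2$;
\item[(d)] every ellipsoid with $\sum_i(a_1/a_i)^2\ge d_0$.
\end{enumerate}
\end{corollary}

Part (d) is a counterpart to Dancer's theorem. An ellipsoid with at least $d_0$ equal shortest axes has a singular extremal solution, however long the other axes are.

\begin{remark}
Our proof does not give useful values of $d_0$ or $N_0$. The ball of $\R^9$ shows that $d_0>9$. We do not know whether $d_0=10$ is admissible, or whether Corollary~\ref{cor:john} holds for all $N\ge10$. Convexity cannot be dropped from Theorem~\ref{thm:main}: the annulus $\{1<|x|<2\}$ has $d\ge N/16$, but its extremal solution is a radial $H^1$ function and hence is bounded.
\end{remark}

Convexity will be used only through the sign of the mean curvature and a concentration property of exit times. Let $X_t$ be Brownian motion with generator $\Delta$, and let $\tau$ be its exit time from $\Omega$. The torsion function is $x\mapsto\E_x\tau$.

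\begin{definition}[Cutoff]
For $0<\delta<1$, the domain $\Omega$ has \emph{$\delta$-cutoff} if
\[
 \Prob_x\bigl(\tau>(1+\delta)T(\Omega)\bigr)\le\delta\qquad\text{for all }x\in\Omega .
\]
\end{definition}

\begin{theorem}\label{thm:cutoff}
There is an absolute constant $\delta_0>0$ such that \eqref{eq:main} and \eqref{eq:margin} hold on every smooth bounded domain with nonnegative mean curvature and $\delta_0$-cutoff.
\end{theorem}

We now remove $\lambda$ by scaling. Since $\Delta e^{-u_\lambda}\ge\lambda$, the maximum principle gives $0<e^{-u_\lambda(x)}\le1-\lambda\E_x\tau$. Hence $\lambda T(\Omega)<1$. If $\Omega$ has $\delta$-cutoff, we replace it by $\sqrt\lambda\,\Omega$ and put $u(x)=u_\lambda(x/\sqrt\lambda)$. Then
\begin{equation}\label{eq:setting}
 -\Delta u=e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad
 \sup_x\Prob_x(\tau>1+\delta)\le\delta .
\end{equation}
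Theorem~\ref{thm:cutoff} follows by continuity in $\lambda$ from the next statement.

\begin{proposition}[Self-improving gradient bound]\label{prop:improve}
There are absolute constants $\ell\ge2$ and $\delta_0>0$ with the following property. Let $\Omega$ be smooth and bounded with nonnegative mean curvature, and let $u$ be a classical solution of \eqref{eq:setting} with $\delta\le\delta_0$. If
\begin{equation}\label{eq:H}
 |\nabla u|^2\le\frac{e^u}{100}\qquad\text{on }\{u\ge\ell\},
\end{equation}
then $|\nabla u|^2\le e^u/200$ on $\{u\ge\ell\}$.
\end{proposition}

The method borrows from the blow-up theory of semilinear heat equations. We apply the energy of Giga and Kohn \cite{GK} to a time-independent solution. The role of the second Hermite modes goes back to Filippas--Kohn \cite{FK} and Herrero--Vel\'azquez \cite{HV}, and the first bound in \eqref{eq:margin} is an elliptic analogue of the uniform ODE behavior found by Merle and Zaag \cite{MZ}. In a fixed dimension, Wang, Wei and Wu \cite{WWW} proved an energy gap above the constant self-similar solution of the Fujita equation; see \cite{GL} for related results on the exponential. Here every constant has to be independent of $N$, so the compactness arguments of that theory are not available.

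\subsection{Outline of the proof}
There are four stages.

\smallskip\noindent\textbf{1. Bounded heights.}
In Section~\ref{sec:low} we compare $u$ with the solution of $v_t=\Delta v+e^v$ that starts from zero. A Bernstein argument gives $|\nabla v|^2\le C_0(1+v)$ for $t<1$. Cutoff forces $u$ to be close to $v$ for $t$ near $1$. This improves \eqref{eq:H} on $\{\ell\le u\le M\}$ for any fixed $M$.

\smallskip\noindent\textbf{2. A dimension-free energy inequality.}
Near a high point $x$ we study $w_t(y)=u(x+\sqrt{2t}\,y)+\log t$ in Gauss space. As $t$ decreases, $w_t$ follows the gradient flow of an energy $\cE$ with a very degenerate critical point at $0$. In Section~\ref{sec:energy} we prove
\[
 \cE(w)\ge c\|w\|^4-C\|\nabla\cE(w)\|^2
\]
for small $w$. The inequality relies on a family of constraints that Jensen's inequality imposes on $u$ at every center and every scale.

\smallskip\noindent\textbf{3. Large heights.}
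In Section~\ref{sec:high} we suppose that the improvement fails at $x$. Then $w_t$ starts near $0$ and moves away from it, while its two unstable modes remain negligible. The energy inequality shows that the path is too short to do this.

\smallskip\noindent\textbf{4. Geometry.}
In Section~\ref{sec:geometry}, Gaussian isoperimetry shows that a convex domain of large effective dimension has cutoff. In John position we prove $d(\Omega)\ge c\log N$.

\smallskip
We write $P_tF(x)=\E_xF(X_t)$ for the heat semigroup of $\R^N$, $\nu$ for the outer normal, and $H\ge0$ for the sum of the principal curvatures. For a matrix $A$, $|A|$ is the Hilbert--Schmidt norm. The Gaussian facts (G1)--(G6) are stated in Appendix~\ref{app}.

\section{A priori estimates and bounded heights}\label{sec:low}

In this section $\Omega$ is smooth and bounded, with $H\ge0$.

\subsection{A parabolic gradient estimate}
Let $v$ solve
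\[
 v_t=\Delta v+e^v\ \text{ in }\Omega\times(0,1),\qquad v=0\ \text{ on }\partial\Omega\text{ and at }t=0 .
\]
By comparison, $v$ exists and $0\le v\le-\log(1-t)$. It is smooth up to $\partial\Omega$ for $t>0$, and $\nabla v$ is continuous up to $t=0$. The next proof adapts Hamilton's gradient estimate \cite{Hamilton}.

\begin{lemma}[Parabolic gradient estimate]\label{lem:parabolic}
There is an absolute constant $C_0$ such that $|\nabla v|^2\le C_0(1+v)$ for $0<t<1$.
\end{lemma}

\begin{proof}
Fix $a\in(0,1)$. For $0\le t\le1-a$ put $\theta=t+a$ and $\zeta=\log(e^{-v}-1+\theta)$. Then $a\le e^\zeta\le\theta\le1$, and
\[
 \zeta_t=\Delta\zeta+b|\nabla\zeta|^2,\qquad b=\frac{1-\theta}{1-\theta+e^\zeta}\in[0,1].
\]
Let $\mathcal M=\partial_t-\Delta-2b\nabla\zeta\cdot\nabla$. Since $b$ is nonincreasing in $\zeta$,
\[
 \mathcal M|\nabla\zeta|^2\le0,\qquad
 \mathcal M\zeta=-b|\nabla\zeta|^2,\qquad
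 \mathcal Me^\zeta=-(1+b)e^\zeta|\nabla\zeta|^2 .
\]
Hence $F=\theta|\nabla\zeta|^2+2\zeta-9e^\zeta$ satisfies
\[
 \mathcal MF\le(1-2b+18e^\zeta)|\nabla\zeta|^2 .
\]
If $e^\zeta\le(1-\theta)/40$, the factor in parentheses is negative. Otherwise $\theta>1/41$ and $-\zeta\le\log\frac{40}{1-\theta}$. In both cases, for $\theta<1$,
\begin{equation}\label{eq:MF}
 \mathcal MF\le C F_++C\log\frac{40}{1-\theta}
\end{equation}
with an absolute constant $C$.

On $\partial\Omega$ we have $\zeta=\log\theta$, $b=1-\theta$ and $\zeta_\nu\ge0$. The equation gives $\zeta_{\nu\nu}\le1/\theta-(1-\theta)\zeta_\nu^2$ there, because $H\ge0$. At a boundary point where $F\ge5$ we have $\theta\zeta_\nu^2\ge5$, so
\[
 \partial_\nu F=\zeta_\nu\,(2\theta\zeta_{\nu\nu}+2-9\theta)
 \le\zeta_\nu\bigl(4-9\theta-10(1-\theta)\bigr)<0 .
\]
Thus $F(\cdot,t)$ has no maximum of height at least $5$ on $\partial\Omega$. Also $F<0$ at $t=0$, and the last term of \eqref{eq:MF} is integrable on $(0,1)$. The maximum principle therefore bounds $F$ above by an absolute constant. At $t=1-a$ we have $\theta=1$ and $\zeta=-v$, which gives the lemma.
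\end{proof}

We now fix the absolute constant $\ell\ge2$ so that
\begin{equation}\label{eq:ell}
 \bigl(1+\sqrt{C_0(1+s)}\bigr)^2\le\frac{e^s}{200}\qquad\text{for all }s\ge\ell,
\end{equation}
and we put $K=4e^\ell$. In the rest of this section and in Section~\ref{sec:high}, $u$ satisfies \eqref{eq:setting} and \eqref{eq:H}. The letters $c,C$ denote positive absolute constants. They may depend on $\ell$, but not on $N$, $\Omega$, $\delta$, or the parameters $M$ and $\sigma$ introduced below.

\subsection{Extension to the whole space and moment bounds}
We begin with Payne's $P$-function argument; see \cite{Sperb}.

\begin{lemma}[Low levels]\label{lem:payne}
One has $|\nabla u|^2<K$ on $\{u\le\ell\}$.
\end{lemma}

\begin{proof}
Let $F=|\nabla u|^2+3e^u$, and consider a maximum point of $F$ on $\{u\le\ell\}$. It does not lie on $\partial\Omega$, where $\partial_\nu F=u_\nu-2Hu_\nu^2<0$. Suppose that it lies in $\{0<u<\ell\}$ and that $\nabla u\ne0$ there. Then $D^2u\,\nabla u=-\frac32e^u\nabla u$, so
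\[
 \Delta F=2|D^2u|^2+e^u|\nabla u|^2-3e^{2u}\ge\tfrac32e^{2u}>0,
\]
which is impossible. Hence $\nabla u=0$ or $u=\ell$ at the maximum point. By \eqref{eq:H}, $F\le4e^\ell$.
\end{proof}

Fix a smooth function $\Phi$ that vanishes near $0$, with $0\le\Phi(s)\le s$ for $s\ge0$ and $\Phi(s)=s$ for $s\ge1$. Define on $\R^N$
\[
 U=\Phi(u),\qquad V=e^U,\qquad q=e^{-U},\qquad g=\max\{|\nabla u|,\sqrt K\},
\]
with $U=0$ and $g=\sqrt K$ outside $\Omega$. Then $U\in C_c^\infty(\R^N)$, and $V\le e^u\le V+e$ in $\Omega$. Lemma~\ref{lem:payne} and \eqref{eq:H} give
\begin{equation}\label{eq:U}
 |\Delta U+V|\le C,\qquad |\nabla U|^2\le\frac V{100}+C,\qquad
 |\nabla U|\le Cg,\qquad g\le|\nabla U|+C .
\end{equation}
In particular, for $1\le a\le30$,
\begin{equation}\label{eq:Va}
 \Delta V^a\le\Bigl(-a\bigl(1-\tfrac a{100}\bigr)V+C\Bigr)V^a .
\end{equation}
The function $g$ is constant off $\{u>\ell\}$. On $\{u>1\}$, Kato's inequality gives $-\Delta|\nabla u|\le V|\nabla u|$. Hence $-\Delta g\le Vg$ in distributions on $\R^N$, and the Feynman--Kac formula yields
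\begin{equation}\label{eq:FK}
 g(x)\le\E_x\Bigl[\exp\Bigl(\int_0^tV(X_s)\,ds\Bigr)g(X_t)\Bigr].
\end{equation}

\begin{lemma}[Moment bounds]\label{lem:moments}
For $0<t\le1$, the following hold at every $x\in\R^N$:
\begin{enumerate}
\item[(a)] $P_tU\le-\log t+Ct$;
\item[(b)] $P_tV^{30}\le Ct^{-30}$;
\item[(c)] $P_tq\le q+Ct$ and $P_tq^2\le C(q+t)^2$;
\item[(d)] $\E_x\exp\bigl(3\int_0^tV(X_s)\,ds\bigr)\le C(1+tV(x))^{33/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, $m(t)=P_tU(x)$ satisfies $m'\le-e^m+C$. Hence $(e^{Ct-m})'\ge1$, which gives (a). Similarly, \eqref{eq:Va} shows that $z(t)=(P_tV^{30}(x))^{-1/30}$ satisfies $z'\ge\frac12-Cz$, which gives (b).

By \eqref{eq:U}, $\Delta q=q(|\nabla U|^2-\Delta U)\le C$ and $\Delta q^2\le Cq$. This gives (c).

For (d), fix $t$ and put $b=33/10$, $Z=(1+tV)^b$ and $\vartheta=tV/(1+tV)$. Since $\vartheta V\ge V-1/t$ and $b(1-b/100)\ge3$,
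\[
 \Delta Z\le b\vartheta\,(\Delta U+b|\nabla U|^2)Z\le(-3V+C/t)Z .
\]
Thus $Z(X_s)\exp\int_0^s(3V-C/t)$ is a supermartingale. Now use $Z\ge1$.
\end{proof}

The cutoff hypothesis enters through the following consequence of the Markov property:
\begin{equation}\label{eq:tail}
 \Prob_x\bigl(\tau>n(1+\delta)\bigr)\le\delta^n\qquad(n\ge1).
\end{equation}

\begin{lemma}[Integrals up to the exit time]\label{lem:exit}
Let $I=\int_0^\tau e^{u(X_s)}\,ds$. If $\delta$ is smaller than an absolute constant, then
\[
 \E_xe^{4I}\le Ce^{5u(x)},\qquad \E_x\int_0^\tau e^{4u(X_s)}\,ds\le Ce^{3u(x)},
\]
and $2\int_\Omega e^u\zeta^2\le\int_\Omega|\nabla\zeta|^2$ for all $\zeta\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Taking $a=9$ in \eqref{eq:Va} and using $V\ge1$, we get
\[
 \E_x\exp\Bigl(8\int_0^\tau V(X_s)\,ds-C\tau\Bigr)\le V(x)^9 .
\]
For small $\delta$, \eqref{eq:tail} bounds any prescribed exponential moment of $\tau$. The first inequality follows by Cauchy--Schwarz. Taking $a=3$ gives $\Delta V^3\le-V^4+C$, and the second inequality follows.

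Finally take $a=4$ and test \eqref{eq:Va} with $\zeta^2V^{-4}$. This gives
\[
 \int_\Omega|\nabla\zeta|^2\ge\int_\Omega(3e^u-C)\zeta^2 .
\]
By \eqref{eq:tail}, the first Dirichlet eigenvalue of $\Omega$ is at least $\frac12\log(1/\delta)$. So $C\int\zeta^2\le\frac12\int|\nabla\zeta|^2$ for small $\delta$.
\end{proof}

\subsection{Comparison with the parabolic solution}

\begin{proposition}[Bounded heights]\label{prop:low}
For every $M\ge\ell$ there is $\delta(M)>0$, depending only on $M$, such that for $\delta\le\delta(M)$
\[
 |\nabla u|\le1+\sqrt{C_0(1+u)}\qquad\text{on }\{2\le u\le M\}.
\]
\end{proposition}

\begin{proof}
We write $C_M$ for constants depending only on $M$.

\emph{Step 1: closeness of the functions.}
By comparison, $D=u-v\ge0$, and $0\le D_t-\Delta D\le e^uD$. Also $D(\cdot,0)=u$ and $u(x)=\E_xI$. The Feynman--Kac formula and the Markov property give
\[
 D(x,t)\le\E_x\Bigl[e^I\int_{t\wedge\tau}^\tau e^{u(X_s)}\,ds\Bigr]
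 \le\E_x\Bigl[e^I\,(\tau-t)_+^{3/4}\Bigl(\int_0^\tau e^{4u(X_s)}\,ds\Bigr)^{1/4}\Bigr].
\]
By H\"older's inequality with exponents $4,2,4$ and Lemma~\ref{lem:exit},
\begin{equation}\label{eq:D}
 D(x,t)\le Ce^{2u(x)}\bigl(\E_x(\tau-t)_+^{3/2}\bigr)^{1/2}.
\end{equation}
Let $0<s\le1/4$ and $\delta\le s^2$. For $1-2s\le t<1$, \eqref{eq:tail} gives $\E_x(\tau-t)_+^{3/2}\le Cs^{3/2}$. Hence, for these $t$,
\[
 D\le C_Ms^{3/4}\qquad\text{on }\{u\le M+1\}.
\]

\emph{Step 2: closeness of the gradients.}
Let $\chi$ be a smooth cutoff, equal to $1$ on $[2,M]$ and supported in $[1,M+1]$. Extend $f=\chi(u)D$ by zero to $\R^N$. On its support, the quantities $D$, $|\nabla u|$, $|\Delta u|$ and $|\nabla v|$ are at most $C_M$, by Lemmas~\ref{lem:parabolic} and~\ref{lem:payne} and \eqref{eq:H}. Therefore $|f_t-\Delta f|\le C_M$.

In every dimension, $\|\nabla P_tF\|_\infty\le t^{-1/2}\|F\|_\infty$. Duhamel's formula on $[1-2s,1-s]$ thus gives
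\[
 \|\nabla f(\cdot,1-s)\|_\infty\le C_M\bigl(s^{1/4}+s^{1/2}\bigr).
\]
Choose $s=s(M)$ so that the right side is at most $1$. Lemma~\ref{lem:parabolic} and $v\le u$ complete the proof.
\end{proof}

\section{A dimension-free energy inequality}\label{sec:energy}

This section is independent of the previous one. Let $\av{\cdot}$ denote the integral with respect to the standard Gaussian measure on $\R^N$, and let $\|\cdot\|_p$ be the corresponding norms. The operator
\[
 \Lambda=1+\tfrac12(\Delta-y\cdot\nabla)
\]
acts as $1-k/2$ on the space $\mathcal H_k$ of Hermite polynomials of degree $k$. For a smooth function $w$ that is constant outside a compact set, put
\[
 n(w)=e^w-1-w,\qquad
 \cE(w)=\tfrac14\|\nabla w\|_2^2-\av{n(w)},\qquad
 \cG(w)=\Lambda w+n(w).
\]
Then $-\cG$ is the $L^2$ gradient of $\cE$.

\begin{proposition}[Energy inequality]\label{prop:energy}
For every $C_1\ge1$ there are $c_2,C_2,\sigma_2>0$, independent of $N$, with the following property. Let $0<\sigma\le\sigma_2$, and suppose that
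\begin{equation}\label{eq:size}
 \|w\|_2\ge\sigma/4,\qquad\|w\|_{12}\le C_1\sigma,\qquad\|e^w\|_4\le C_1,
\end{equation}
and that
\begin{equation}\label{eq:jensen}
 \av{w(h+\sqrt{1-\beta}\,\cdot\,)}\le-\log(1-\beta)+\sigma^3
 \qquad\text{for all }h\in\R^N,\ 0\le\beta<1 .
\end{equation}
Then $\cE(w)\ge c_2\sigma^4-C_2\|\cG(w)\|_2^2$.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $C_1$.

\emph{Step 1: expansion.}
Taylor's formula, H\"older's inequality and \eqref{eq:size} give
\begin{gather}
 \|n(w)-\tfrac12w^2\|_2\le C\sigma^3,\label{eq:taylor1}\\
 \cE(w)=-\tfrac12\av{w\Lambda w}-\tfrac16\av{w^3}-\tfrac1{24}\av{w^4}+O(\sigma^5).\label{eq:taylor2}
\end{gather}
Write $w=\phi+\omega$, where
\[
 \phi=\tr A-y\cdot Ay
\]
is the component in $\mathcal H_2=\ker\Lambda$ and $A$ is a symmetric matrix. Put $S=|A|^2$ and $\rho=\|\cG(w)\|_2$. By (G1) and (G2), $S\le C\sigma^2$ and $\|\phi\|_{12}+\|\omega\|_{12}\le C\sigma$. The nonzero eigenvalues of $\Lambda$ have modulus at least $1/2$, so
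\begin{equation}\label{eq:omega}
 \|\omega\|_2\le2\|\Lambda w\|_2\le2\rho+C\sigma^2 .
\end{equation}

\emph{Step 2: a lower bound for the cubic term.}
We claim that
\begin{equation}\label{eq:cubic}
 \tr A^3\ge S^2-C\sigma^5-C\bigl(\|\omega\|_2+\sigma^3\bigr)\bigl(S^{3/2}+|A^2|\bigr).
\end{equation}
We may assume $A\ne0$. Set
\[
 b=\frac1{4(2S^{3/2}+|A^2|)},\qquad B=b\,(2SA-A^2),\qquad\beta=bS^2 .
\]
Then $|B|\le1/4$ and $\beta\le\sqrt S/8$. Moreover $B\le\beta\,\mathrm{Id}$, since $2Sa-a^2\le S^2$ for all real $a$.

Let $Z$ be a centered Gaussian vector with covariance $\mathrm{Id}-B$. It is the sum of two independent Gaussian vectors with covariances $\beta\,\mathrm{Id}-B$ and $(1-\beta)\mathrm{Id}$. Conditioning on the first and using \eqref{eq:jensen}, we get
\[
 \E\,w(Z)\le\beta+\beta^2+\sigma^3 .
\]
On the other hand, $\E\,\phi(Z)=\tr(AB)=b(2S^2-\tr A^3)$, and $|\E\,\omega(Z)|\le2\|\omega\|_2$ by (G4). Dividing by $b$ gives
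\[
 2S^2-\tr A^3\le(1+\beta)S^2+\bigl(2\|\omega\|_2+\sigma^3\bigr)/b,
\]
which proves \eqref{eq:cubic}.

\emph{Step 3: the case of a large gradient.}
Let $\kappa\in(0,1)$ be a constant to be fixed in Step~4, and suppose that $\rho\ge\kappa\sigma^2$. We have
\[
 \av{w\Lambda w}\le\|\omega\|_2^2,\qquad
 |\av{w^3}-\av{\phi^3}|\le C\sigma^2\|\omega\|_2,\qquad
 \av{\phi^3}=-8\tr A^3 .
\]
Since $|A^2|\le S$, the formulas \eqref{eq:taylor2}, \eqref{eq:omega} and \eqref{eq:cubic} give
\[
 \cE(w)\ge-C(\rho^2+\sigma^4)\ge\sigma^4-C\kappa^{-2}\rho^2 .
\]

\emph{Step 4: the case of a small gradient.}
Suppose that $\rho\le\kappa\sigma^2$. Then $\|\omega\|_2\le C\sigma^2$, and by interpolation
\[
 \|\omega\|_3\le\|\omega\|_2^{1/2}\|\omega\|_6^{1/2}\le C\sigma^{3/2}.
\]
Hence $\|w^2-\phi^2\|_2\le\|\omega\|_3\|w+\phi\|_6\le C\sigma^{5/2}$. If $\sigma$ is small in terms of $\kappa$, then \eqref{eq:taylor1} yields
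\begin{equation}\label{eq:almost}
 \|\Lambda\omega+\tfrac12\phi^2\|_2\le2\kappa\sigma^2 .
\end{equation}
By (G1), $\phi^2=2S+4(y\cdot A^2y-\tr A^2)+\psi$, where $\psi\in\mathcal H_4$ and $\|\psi\|_2^2=8S^2+16\tr A^4$. We project \eqref{eq:almost} onto $\mathcal H_2$ and onto its orthogonal complement, and find
\[
 |A^2|\le\kappa\sigma^2,\qquad\|\omega+S-\tfrac12\psi\|_2\le4\kappa\sigma^2 .
\]
In particular $\tr A^4\le\kappa^2\sigma^4$. Therefore, up to errors $O(\kappa\sigma^4)$,
\[
 \av{\phi^2\omega}=2S^2,\qquad
 \av{w\Lambda w}=-\tfrac12\av{\phi^2\omega}=-S^2,\qquad
 \av{\phi^4}=12S^2 .
\]
Next, $\av{w^4}=\av{\phi^4}+O(\sigma^5)$. Also
\[
 \av{w^3}=\av{\phi^3}+3\av{\phi^2\omega}+O(\sigma^{9/2}),
\]
because the remainder is at most $\|\omega\|_2\|\omega\|_3\|3\phi+\omega\|_6$. Substituting in \eqref{eq:taylor2} and then using \eqref{eq:cubic}, we obtain
\[
 \cE(w)=\tfrac43\tr A^3-S^2+O(\kappa\sigma^4)\ge\tfrac13S^2-C\kappa\sigma^4 .
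\]
Finally, $2S=\|w\|_2^2-\|\omega\|_2^2\ge\sigma^2/20$ for small $\sigma$. We fix $\kappa$ small enough that $\cE(w)\ge c\sigma^4$, and then choose $\sigma_2$.
\end{proof}

\begin{remark}
The fourth power cannot be improved. The singular solution depending on $k$ variables, $w=\log(k-2)-\log(y_1^2+\dots+y_k^2)$, has $\cG(w)=0$. For it, $\|w\|_2^2\sim2/k$ and $\cE(w)\sim1/(3k^2)$ as $k\to\infty$, in agreement with Step~4.
\end{remark}

\section{Large heights}\label{sec:high}

We return to the notation of Section~\ref{sec:low}. Fix $x\in\Omega$. For $0<t\le1$ define
\[
 w_t(y)=U(x+\sqrt{2t}\,y)+\log t,\qquad
 \|F\|_{p,t}=\bigl(P_t|F|^p(x)\bigr)^{1/p},\qquad
 \Gamma(t)=\sqrt t\,\|g\|_{2,t}.
\]
The function $\Gamma$ is continuous, and $\Gamma(t)^2\ge t$.

\subsection{Growth of the gradient across scales}

\begin{lemma}[Growth estimate]\label{lem:growth}
For $0<t\le1$ and $0<s\le t/45$,
\begin{align}
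 g(x)&\le C(1+tV(x))^{11/10}\,t^{-1/2}\,\Gamma(t),\label{eq:growth1}\\
 \sqrt s\,\|g\|_{12,s}&\le C(t/s)^{3/5}\,\Gamma(t).\label{eq:growth2}
\end{align}
\end{lemma}

\begin{proof}
Apply H\"older's inequality with exponents $3$ and $3/2$ in \eqref{eq:FK}, and use Lemma~\ref{lem:moments}(d). For $0\le s<t$ this gives
\[
 g\le C(1+tV)^{11/10}\bigl(P_{t-s}g^{3/2}\bigr)^{2/3}\qquad\text{on }\R^N .
\]
The case $s=0$ implies \eqref{eq:growth1}. For $s>0$, H\"older's inequality and Lemma~\ref{lem:moments}(b) give
\[
 \|g\|_{12,s}\le C(t/s)^{11/10}\,\|P_{t-s}g^{3/2}\|_{16,s}^{2/3}.
\]
In the Gaussian variables at scales $s$ and $t$, the operator $P_{t-s}$ is the Mehler operator with correlation $\sqrt{s/t}$. If $s/t\le1/45$, then (G2) gives
\[
 \|P_{t-s}g^{3/2}\|_{16,s}\le\|g^{3/2}\|_{4/3,t}=\|g\|_{2,t}^{3/2}.
\]
This proves \eqref{eq:growth2}.
\end{proof}

Call $x$ \emph{bad} if $u(x)\ge\ell$ and $|\nabla u(x)|^2>e^{u(x)}/200$. At a bad point, \eqref{eq:growth1} gives $1\le C(t/q(x))^{6/5}\Gamma(t)^2$ for $q(x)\le t\le1$. Equivalently,
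\begin{equation}\label{eq:bad}
 q(x)\le C\,t\,\Gamma(t)^{5/3}\qquad\text{for }q(x)\le t\le1 .
\end{equation}
This forces the mean of $w_t$ to be much smaller than its natural size.

\begin{lemma}[The mean at a bad point]\label{lem:mean}
Let $x$ be bad. If $q(x)\le t\le1/45$ and $\Gamma(45t)\le\sigma\le1$, then
\[
 |\av{w_t}|\le C\sigma^{3/2},\qquad\|w_t\|_{12}+\|\nabla w_t\|_{12}\le C\sigma .
\]
\end{lemma}

\begin{proof}
Put $s_0=\max\{q(x),\sigma^{3/2}t\}\le t$. By \eqref{eq:bad}, applied at $45t$, we have $s_0\le C\sigma^{3/2}t$.

By \eqref{eq:U}, $\Delta q-1\le Cqg^2$. For $s_0\le s\le t$, Lemma~\ref{lem:moments}(c) and \eqref{eq:growth2} give
\[
 P_s(\Delta q-1)(x)\le C\|q\|_{2,s}\|g\|_{4,s}^2\le C\sigma^2(t/s)^{6/5}.
\]
Also $P_{s_0}q(x)\le Cs_0$. Integrating over $s\in[s_0,t]$, we find
\[
 P_tq(x)\le t+Cs_0+C\sigma^2t\,(t/s_0)^{1/5}\le t\,(1+C\sigma^{3/2}).
\]
By Jensen's inequality, $-\av{w_t}\le\log(P_tq(x)/t)\le C\sigma^{3/2}$. In the other direction, Lemma~\ref{lem:moments}(a) gives $\av{w_t}\le Ct\le C\sigma^2$.

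The gradient bound follows from \eqref{eq:growth2} and \eqref{eq:U}. The bound on $\|w_t\|_{12}$ then follows from (G3).
\end{proof}

\subsection{Exclusion of bad points}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
Let $\sigma>0$ be a small absolute constant, to be fixed at the end. We will choose $t_1$ in terms of $\sigma$, then $M$, and finally $\delta_0\le\delta(M)$.

\emph{Step 1: the initial scale.}
Proposition~\ref{prop:low} and \eqref{eq:ell} show that no point with $\ell\le u\le M$ is bad. Proposition~\ref{prop:low} and \eqref{eq:H} also give
\[
 g^2\le CV^{1/2}+Ce^{-M}V^2\qquad\text{on }\R^N,
\]
with $C$ independent of $M$. By Lemma~\ref{lem:moments}(b), at every center $x$,
\[
 \Gamma(t)^2\le Ct^{1/2}+Ce^{-M}t^{-1}.
\]
Choose $t_1\le1/45$ small, and then $M\ge\ell$ large, so that
\[
 \Gamma\le\sigma^3\ \text{ on }[t_1,45t_1],\qquad e^{-M}\le t_1 .
\]
In particular $t_1\le\sigma^6$.

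Suppose that some point $x$ is bad. Then $u(x)>M$, so $q(x)<t_1$. By \eqref{eq:bad}, $\Gamma(q(x))\ge c>\sigma$. Let $t_*$ be the largest $t\in[q(x),t_1]$ with $\Gamma(t)=\sigma$. Then $\Gamma\le\sigma$ on $[t_*,45t_1]$.

For $t\in[t_*,t_1]$, Lemmas~\ref{lem:mean} and~\ref{lem:moments}(b) give
\begin{equation}\label{eq:wbounds}
 \|w_t\|_{12}\le C_1\sigma,\qquad\|e^{w_t}\|_4\le C_1,\qquad|\av{w_t}|\le C_1\sigma^{3/2},
\end{equation}
with an absolute constant $C_1$. Lemma~\ref{lem:moments}(a), applied at the center $x+\sqrt{2t}\,h$ and the scale $(1-\beta)t$, shows that $w_t$ satisfies \eqref{eq:jensen}. Finally, Lemma~\ref{lem:mean} with $\sigma^3$ in place of $\sigma$ gives
\begin{equation}\label{eq:start}
 \|w_{t_1}\|_2+\|\nabla w_{t_1}\|_2\le C\sigma^3 .
\end{equation}

\emph{Step 2: two-sided bounds for the energy.}
Let a dot denote the derivative $-t\,\partial_t$. We have $\dot w_t=-\frac12y\cdot\nabla w_t-1$, and \eqref{eq:U} gives $\frac12\Delta w_t+e^{w_t}=O(t)$. Hence
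\begin{equation}\label{eq:flow}
 \|\dot w_t-\cG(w_t)\|_\infty\le Ct,\qquad
 \dot\cE(w_t)=-\av{\cG(w_t)\,\dot w_t}\le Ct^2 .
\end{equation}
Since $n\ge0$, \eqref{eq:start} and \eqref{eq:flow} give
\begin{equation}\label{eq:Eupper}
 \cE(w_t)\le C\sigma^6\qquad(t_*\le t\le t_1).
\end{equation}

For a lower bound, take $\beta=0$ and $|h|\le1$ in \eqref{eq:jensen}. By (G4),
\[
 \av{w_t}+h\cdot\av{yw_t}\le\sigma^3+C\sigma|h|^2 .
\]
Choose $h$ of length $\sigma^{1/4}$ in the direction of $\av{yw_t}$. Together with \eqref{eq:wbounds}, this gives $|\av{yw_t}|\le C\sigma^{5/4}$. Now
\begin{equation}\label{eq:quadratic}
 \cE(w_t)=\tfrac14\|\nabla w_t\|_2^2-\tfrac12\|w_t\|_2^2+O(\sigma^3),
\end{equation}
and the quadratic part is negative only on $\mathcal H_0\oplus\mathcal H_1$. Therefore
\begin{equation}\label{eq:Elower}
 \cE(w_t)\ge-\tfrac12\av{w_t}^2-\tfrac14|\av{yw_t}|^2-C\sigma^3\ge-C\sigma^{5/2}.
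\end{equation}

\emph{Step 3: the distance traveled.}
By \eqref{eq:U},
\[
 \sigma=\Gamma(t_*)\le2^{-1/2}\|\nabla w_{t_*}\|_2+C\sigma^3 .
\]
With \eqref{eq:Eupper} and \eqref{eq:quadratic}, this gives $\|w_{t_*}\|_2\ge\sigma/2$. By \eqref{eq:start}, there is a smallest $t'\in(t_*,t_1)$ with $\|w_{t'}\|_2=\sigma/4$. Thus
\[
 \|w_{t_*}-w_{t'}\|_2\ge\sigma/4,
\]
and Proposition~\ref{prop:energy} applies to $w_t$ for every $t\in[t_*,t']$.

\emph{Step 4: the length of the path.}
We argue as in the work of \L ojasiewicz and Simon \cite{Simon}. On $[t_*,t']$ put
\[
 Y=c_2\sigma^4-\cE(w_t).
\]
By \eqref{eq:Eupper}, \eqref{eq:Elower} and Proposition~\ref{prop:energy},
\[
 \tfrac12c_2\sigma^4\le Y\le C\sigma^{5/2},\qquad Y\le C_2\|\cG(w_t)\|_2^2 .
\]
So $\|\cG(w_t)\|_2\ge c\sigma^2$. The error in \eqref{eq:flow} is at most $C\sigma^6$, hence at most $\frac12\|\cG(w_t)\|_2$. It follows that
\[
 \dot Y=\av{\cG(w_t)\,\dot w_t}\ge\tfrac13\|\cG(w_t)\|_2\|\dot w_t\|_2\ge c\sqrt Y\,\|\dot w_t\|_2 .
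\]
Integration gives
\[
 \frac\sigma4\le\int_{t_*}^{t'}\|\dot w_t\|_2\,\frac{dt}t\le C\sqrt{Y(t_*)}\le C\sigma^{5/4}.
\]
This is false if $\sigma$ is a sufficiently small absolute constant. Hence there are no bad points.
\end{proof}

\section{Cutoff and singularity of the extremal solution}\label{sec:geometry}

\subsection{Continuation along the minimal branch}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
\emph{Step 1: the estimates.}
Let $\mathcal I$ be the set of $\lambda\in(0,\lambda^*)$ such that
\[
 |\nabla u_\lambda|^2\le\lambda e^{u_\lambda}/100\qquad\text{on }\{u_\lambda\ge\ell\}.
\]
This is \eqref{eq:H} for the rescaled solution. The set $\mathcal I$ contains all small $\lambda$, and it is open by Proposition~\ref{prop:improve}.

It is also closed in $(0,\lambda^*)$. Indeed, the inequality passes to the limit on $\{u_\lambda>\ell\}$, and a point with $u_\lambda=\ell$ is either critical or in the closure of that set. Hence $\mathcal I=(0,\lambda^*)$. Lemmas~\ref{lem:payne} and~\ref{lem:exit} now give \eqref{eq:margin}.

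\emph{Step 2: the endpoint.}
Taking $\zeta=u_\lambda$ in \eqref{eq:margin} gives
\[
 2\lambda\int_\Omega u_\lambda^2e^{u_\lambda}\le\int_\Omega|\nabla u_\lambda|^2=\lambda\int_\Omega u_\lambda e^{u_\lambda}.
\]
So $u_\lambda$ is bounded in $H^1_0(\Omega)$, and $u^*\in H^1_0(\Omega)$.

Suppose that $u^*$ is bounded. Then it is a zero of the map $v\mapsto v-\lambda^*(-\Delta)^{-1}e^v$ on $L^\infty(\Omega)$. The derivative at $u^*$ is a compact perturbation of the identity. It is injective, because the second inequality in \eqref{eq:margin} persists at $\lambda^*$. The implicit function theorem then gives bounded solutions for some $\lambda>\lambda^*$, which is impossible.
\end{proof}

\subsection{Exit times from convex domains}

\begin{lemma}[Effective dimension and cutoff]\label{lem:cutoff}
For every $\delta\in(0,1)$ there is $d_\delta$, independent of $N$, such that every bounded convex domain with $d(\Omega)\ge d_\delta$ has $\delta$-cutoff.
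\end{lemma}

\begin{proof}
Write $r=r(\Omega)$ and $T=T(\Omega)$, and assume $B_r(0)\subset\Omega$. Put $t=(1+\delta)T$ and $\theta=(1+\delta)^{-1/4}$. Suppose that $\Prob_x(\tau>t)>\delta$ for some $x$.

Let $W$ be Brownian motion on $[0,t]$ started at $0$, with generator $\Delta$. Let $\mathcal A$ be the set of paths for which $x+W$ stays in $\Omega$. If $W\in\mathcal A$ and $\|h\|_\infty\le(1-\theta)r$, then convexity shows that
\[
 \theta x+\theta(W+h)=\theta(x+W)+(1-\theta)\frac{\theta h}{1-\theta}
\]
stays in $\Omega$. The Cameron--Martin unit ball of $W$ lies in $\{\|h\|_\infty\le\sqrt{2t}\}$, and $r/\sqrt{2t}\ge\sqrt{d(\Omega)/2}$. By (G5), the path $\theta x+\theta W$ therefore stays in $\Omega$ with probability at least
\[
 \Psi\Bigl(\Psi^{-1}(\delta)+(1-\theta)\sqrt{d(\Omega)/2}\Bigr),
\]
where $\Psi$ is the standard normal distribution function. This exceeds $\theta$ if $d_\delta$ is large.

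The path $\theta x+\theta W$ is a Brownian motion run for time $\theta^2t$. Hence
\[
 T\ge\E_{\theta x}\tau\ge\theta^3t=(1+\delta)^{1/4}T,
\]
a contradiction.
\end{proof}

\begin{lemma}[John position]\label{lem:john}
For all sufficiently large $N$, every bounded convex domain of $\R^N$ in John position satisfies $d(\Omega)\ge\frac1{32}\log N$.
\end{lemma}

\begin{proof}
Normalize the maximal inscribed ellipsoid to be $B_1(0)$. By John's theorem \cite{John} there are finitely many unit vectors $e_i$ and weights $c_i>0$ with
\[
 \Omega\subset\bigcap_i\{x\cdot e_i<1\},\qquad\sum_ic_ie_i=0,\qquad\sum_ic_i\,e_i\otimes e_i=\mathrm{Id}.
\]
Fix $x\in\Omega$. Then $\sum_ic_i(1-x\cdot e_i)=\sum_ic_i=N$. So the set $J=\{i:1-x\cdot e_i\le2\}$ has total weight at least $N/2$.

We select vectors as in the Dvoretzky--Rogers lemma \cite{DR}. If $\Pi$ is an orthogonal projection of rank at most $N/8$, then $\sum_{i\in J}c_i|\Pi e_i|^2\le N/8$. Hence $|\Pi e_i|\le1/2$ for some $i\in J$. By induction, $J$ contains $k\ge N/8$ indices whose vectors have pairwise scalar products at most $1/2$.

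If $\tau>t$, then $(X_t-x)\cdot e_i<2$ for each of these vectors. Let $\xi_0,\dots,\xi_k$ be independent standard normal variables. Comparing with the variables $(\xi_0+\xi_j)/\sqrt2$ by (G6), we get
\[
 \Prob_x(\tau>t)\le\Prob\Bigl(\xi_0+\max_{1\le j\le k}\xi_j\le2/\sqrt t\Bigr).
\]
Take $t=8/\log N$. The threshold is then $\sqrt{(\log N)/2}$, while $\max_j\xi_j\ge\sqrt{\log N}$ with probability tending to one. So for large $N$ the right side is at most $1/2$, uniformly in $x$. The Markov property gives $T(\Omega)\le2t$. Since $r(\Omega)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d_0=2d_{\delta_0}$. If $\Omega$ is smooth, apply Lemma~\ref{lem:cutoff} and Theorem~\ref{thm:cutoff}.

In general, exhaust $\Omega$ by an increasing sequence of smooth convex domains $\Omega_j$. Then $r(\Omega_j)\to r(\Omega)$ and $T(\Omega_j)\le T(\Omega)$, so $\Omega_j$ has $\delta_0$-cutoff for large $j$. By comparison, $\lambda^*(\Omega_j)\ge\lambda^*(\Omega)$. For $\lambda<\lambda^*(\Omega)$, the minimal solutions on $\Omega_j$ increase to a solution on $\Omega$ that lies below $u_\lambda$, and hence equals $u_\lambda$. The convergence holds in $C^1_{\rm loc}(\Omega)$, so \eqref{eq:margin} passes to the limit. Step~2 in the proof of Theorem~\ref{thm:cutoff} then applies without change and gives \eqref{eq:main}.
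\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:john} and~\ref{cor:examples}]
Corollary~\ref{cor:john} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:john}.

The domains in (a) have symmetry groups that act irreducibly. Their maximal inscribed ellipsoids are unique, hence are balls, and Corollary~\ref{cor:john} applies. In (c), comparison with the torsion function of the cylinder gives $T(\Omega)\le R^2/(2k)$, so $d(\Omega)\ge kr^2/R^2\ge d_0$. Part (b) is the case $k=N$. In (d), $r(\Omega)=a_1$ and $T(\Omega)=(2\sum_ia_i^{-2})^{-1}$.
\end{proof}

\appendix
\section{Gaussian inequalities}\label{app}

None of the constants below depends on $N$. Facts (G1) and (G4) are direct computations, after diagonalizing $A$ and $B$.

\begin{enumerate}
\item[(G1)] Let $A$ be symmetric, $S=|A|^2$ and $\phi=\tr A-y\cdot Ay$. Then
\[
 \|\phi\|_2^2=2S,\qquad\av{\phi^3}=-8\tr A^3,\qquad\av{\phi^4}=12S^2+48\tr A^4 .
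\]
Moreover $\phi^2=2S+4(y\cdot A^2y-\tr A^2)+\psi$, with $\psi\in\mathcal H_4$ and $\|\psi\|_2^2=8S^2+16\tr A^4$.

\item[(G2)] (Nelson \cite{Nelson}.) Let $1<p<p'<\infty$ and $\varrho^2\le(p-1)/(p'-1)$. The Mehler operator, which sends $f$ to the function $y\mapsto\av{f(\varrho y+\sqrt{1-\varrho^2}\,\cdot\,)}$, is a contraction from $L^p$ to $L^{p'}$. In particular $\|\phi\|_{12}\le11\|\phi\|_2$ on $\mathcal H_2$.

\item[(G3)] (Maurey--Pisier \cite{Pisier}.) For $1\le p<\infty$, $\|w-\av w\|_p\le C_p\|\nabla w\|_p$.

\item[(G4)] Densities are taken with respect to the standard Gaussian measure. If $B$ is symmetric and $|B|\le1/4$, the centered Gaussian law with covariance $\mathrm{Id}-B$ has a density of squared $L^2$ norm $\det(\mathrm{Id}-B^2)^{-1/2}\le2$. The translate of the standard Gaussian measure by $h$ has density $e^{h\cdot y-|h|^2/2}$. For $|h|\le1$, this density differs from $1+h\cdot y$ by at most $|h|^2$ in $L^2$.

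\item[(G5)] (Borell \cite{Borell}.) Let $\mu$ be a centered Gaussian measure on a separable Banach space, with Cameron--Martin unit ball $\mathcal K$. For every open set $\mathcal A$ and every $a>0$,
\[
 \mu(\mathcal A+a\mathcal K)\ge\Psi\bigl(\Psi^{-1}(\mu(\mathcal A))+a\bigr).
\]

\item[(G6)] (Slepian \cite{Slepian}.) Let $(Y_j)$ and $(Y_j')$ be centered Gaussian vectors with unit variances and $\E Y_iY_j\le\E Y_i'Y_j'$ for all $i,j$. Then $\Prob(\max_jY_j\le a)\le\Prob(\max_jY_j'\le a)$ for every $a$.
\end{enumerate}

\end{document}
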